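\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption (A)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Coalescing random walks and the voter model in a planar random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study coalescing random walks and the voter model on $\Z^2$ with random jump rates. The environment is either a supercritical percolation cluster, or a stationary ergodic field of conductances with finite moments of orders $p$ and $-p$ for some $p>1$. We prove that the particle density at time $t$ is asymptotic to $c\,t^{-1}\log t$, where $c$ is given explicitly by the effective diffusivity of a single walk. On percolation clusters the convergence is almost sure. This extends the theorem of Bramson and Griffeath to disordered media in the critical dimension. We also obtain the hydrodynamic limit, which is a Smoluchowski equation, and show that a surviving voter cluster converges to a cluster of super-Brownian motion.
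\end{abstract}

\maketitle

\section{Introduction}

A basic question about diffusing and reacting particles is how fast their density decays. The simplest example is the system of coalescing random walks, in which every site is initially occupied and particles merge when they meet. By the duality of Holley and Liggett \cite{HL}, its density at time $t$ is also the probability that a given opinion of the voter model survives until time $t$. For the simple random walk on $\Z^d$, Bramson and Griffeath \cite{BG}, building on Sawyer \cite{Saw}, proved that the density is asymptotic to a multiple of $t^{-1}$ if $d\ge3$, and to $(\pi t)^{-1}\log t$ in the critical dimension $d=2$. They also showed that the rescaled size of a surviving opinion is asymptotically exponential. Van den Berg and Kesten \cite{BK} later justified the mean-field equation for the density directly in high dimensions. The spatial structure of a surviving opinion is described by super-Brownian motion \cite{CDP,BCL}. A related planar kinetic limit, for coagulating Brownian particles, is due to Hammond and Rezakhanlou \cite{HR}.

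Much less is known when the medium is not homogeneous. General bounds on the density were obtained in \cite{BFGJK,FHJ,HLYZ}. Hermon, Li, Yao and Zhang \cite{HLYZ}, answering questions of Durrett, found sharp asymptotics on configuration models, Galton--Watson trees and transitive graphs. All of their sharp results require some form of transience. On the supercritical percolation cluster of $\Z^2$, it is known that two walks meet almost surely, so that the voter model clusters \cite{BLZ,BPS,HP}. To our knowledge, the analogue of the Bramson--Griffeath theorem has remained open for this graph and for planar random conductances. The aim of this article is to prove it.

We let a particle cross each edge of $\Z^2$ at a random rate, which may vanish. We show that the density is asymptotic to
\[
\frac{1}{2\pi\kappa\sqrt{\det\Sigma}}\;\frac{\log t}{t},
\]
where $\Sigma$ is the effective diffusivity of one walk and $\kappa$ is the density of the infinite cluster. In contrast with the transient case, no escape probability appears in the constant. For positive conductances we assume no mixing, and our condition on the negative moments is optimal up to its endpoint. We also prove the exponential limit law, the hydrodynamic limit, and the super-Brownian limit of a surviving opinion at a fixed time.

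The proofs in \cite{Saw,BG,HLYZ} rest on the asymptotics of all moments of the size of a voter cluster. Such computations involve arbitrarily many walks, and they are hard to carry out in an environment without Gaussian bounds. Our argument needs estimates for only two walks. The upper bound comes from an inequality, Lemma \ref{lem:upper}, which controls the square of the density by the recent coalescence rate, weighted by the square of the heat kernel. Integrating it in time produces the Green function, and hence the exact logarithmic constant. The lower bound comes from a Bonferroni inequality and a law of large numbers for the number of walks that meet a given one. Both inequalities use negative correlations of the type found by Arratia \cite{Arr} and van den Berg and Kesten \cite{BK}. From homogenization theory we use the local limit theorems of Dario and Gu \cite{DG} and of Bella and Sch\"affner \cite{BS}.

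Two questions are left open. One is the endpoint $p=1$ of the moment condition. The other is almost sure convergence for general ergodic conductances.

Section \ref{sec:results} contains the definitions and the main results. Duality, estimates for one walk, and the two inequalities are collected in Section \ref{sec:prelim}. We prove the density asymptotics in Section \ref{sec:density}, the hydrodynamic limit in Section \ref{sec:hl}, and the almost sure convergence in Section \ref{sec:as}.

\section{Notation and Results}\label{sec:results}

\subsection{The model.} An environment $\omega$ assigns a conductance $\omega(x,y)=\omega(y,x)\ge0$ to each nearest-neighbor edge of $\Z^2$. We put $\omega(x,y)=0$ for all other pairs, and write $\omega^x$ for the environment seen from $x$. The law $\bP$ of $\omega$ always satisfies the following condition.

\begin{assumption}
One of the following holds.
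\begin{enumerate}[(A1)]
\item The conductances are i.i.d., take values in $\{0\}\cup[a_0,1]$ for some $a_0>0$, and are positive with probability larger than $1/2$.
\item The conductances are positive, $\bP$ is stationary and ergodic, and there is $p>1$ such that $\bE[\omega(x,y)^p+\omega(x,y)^{-p}]<\infty$ for all neighbors $x,y$.
\end{enumerate}
\end{assumption}

Supercritical Bernoulli bond percolation is a special case of (A1). Let $\cC$ be the unique infinite cluster of edges of positive conductance. Put $\kappa=\bP(0\in\cC)$ and $\bP_0=\bP(\,\cdot\,|\,0\in\cC)$. Unless otherwise stated, sums over sites run over $\cC$.

Given $\omega$, let $X$ be the random walk on $\cC$ that jumps from $x$ to $y$ at rate $\omega(x,y)$. We denote its law by $P_x$, its symmetric transition kernel by $p_t(x,y)$, and its semigroup by $Q_t$. The walk does not explode. Its effective diffusivity is the positive definite matrix $\Sigma$ given by
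\begin{equation}\label{eq:Sigma}
z\cdot\Sigma z=\inf_\chi\bE_0\sum_{|e|=1}\omega(0,e)\big(z\cdot e+\chi(\omega^e)-\chi(\omega)\big)^2,\qquad z\in\R^2,
\end{equation}
where $\chi$ ranges over bounded measurable functions. This is the covariance matrix in the invariance principle, see \cite{DFGW,Bis}. For $t\ge2$, define
\[
g(t)=\frac{\log t}{2\pi\kappa\sqrt{\det\Sigma}},\qquad \lambda_t=\frac{g(t)}{t}.
\]

For each ordered pair $(x,y)$, draw arrows from $x$ to $y$ at the times of a Poisson process of rate $\omega(x,y)$, independently over pairs. The \emph{coalescing random walks} are particles that follow these arrows, and $\xi_t\subset\cC$ is the set of sites occupied at time $t$. If the sites are initially occupied independently with probabilities $f:\cC\to[0,1]$, we write
\[
\rho^f_t(x)=\P(x\in\xi_t).
\]
Here $\P$ is the law given $\omega$, so $\rho_t^f(x)$ depends on the environment. We write $\rho_t$ when $f\equiv1$. In the \emph{voter model}, all sites of $\cC$ start with different opinions, and $y$ adopts the opinion of $x$ at rate $\omega(x,y)$. Let $\zeta^x_t$ be the set of sites that hold at time $t$ the initial opinion of $x$.

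\subsection{Density asymptotics.} Our first result concerns the density and the size of a surviving opinion.

\begin{theorem}\label{thm:density}
Under {\bf Assumption (A)},
\[
\lim_{t\to\infty}\bE_0\Big|\frac{\rho_t(0)}{\lambda_t}-1\Big|=0 .
\]
Moreover, for every $a\ge0$, $\P\big(\lambda_t|\zeta^0_t|>a\,\big|\,\zeta_t^0\ne\emptyset\big)$ converges to $e^{-a}$ in $\bP_0$-probability.
\end{theorem}

On percolation clusters, the density asymptotics hold in almost every environment.

\begin{theorem}\label{thm:as}
Under {\rm (A1)}, $\bP$-almost surely, $\lim_{t\to\infty}\rho_t(x)/\lambda_t=1$ for every $x\in\cC$.
\end{theorem}

If $\omega\equiv1/4$, then $\Sigma=I/2$ and $\lambda_t=(\pi t)^{-1}\log t$, in agreement with \cite{BG}.

\begin{remark}
Theorem \ref{thm:density} fails if the negative moment in {\rm (A2)} is only assumed to be of some order $p<1$. Take $a\in(p,1)$, and let $R_x$ be i.i.d.\ with $\bP(R_x\le s)=s^a$ for $s\in[0,1]$. Put $\omega(x,y)=R_x\wedge R_y$ for neighbors $x,y$. Then $\omega\le1$ and $\bE[\omega(x,y)^{-p}]<\infty$. However $\rho_t(0)\ge e^{-4tR_0}$, so $\bE\rho_t(0)\ge e^{-4}t^{-a}$ for $t\ge1$.
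\end{remark}

\subsection{Hydrodynamic limit.} Let $\bar Q_v$ be the semigroup of Brownian motion with covariance $\Sigma$, and let $\bar p_v$ be its density. Fix a nonnegative $\varphi\in C_c(\R^2)$. Let $U$ be the unique bounded nonnegative mild solution of
\begin{equation}\label{eq:pde}
\partial_vU=\tfrac12\nabla\cdot\Sigma\nabla U-U^2,\qquad U(0,\cdot)=\varphi .
\end{equation}

\begin{theorem}\label{thm:hl}
Suppose {\bf Assumption (A)} holds. For large $t$, start the coalescing walks from the product measure with density $f(x)=\lambda_t\varphi(x/\sqrt t)$. Then for every $v>0$ and $H\in C_c(\R^2)$,
\[
\lim_{t\to\infty}\frac1{g(t)}\sum_{x\in\xi_{vt}}H\Big(\frac x{\sqrt t}\Big)=\kappa\int_{\R^2}H(z)U(v,z)\,dz
\]
in probability, under the joint law of the environment and the particles. Moreover, $\rho^f_{vt}(0)/\lambda_t$ converges to $U(v,0)$ in $L^1(\bP_0)$.
\end{theorem}

By duality, this determines the shape of a surviving opinion.

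\begin{corollary}\label{cor:sbm}
Under {\bf Assumption (A)}, in $\bP_0$-probability,
\[
\lim_{t\to\infty}\E\Big[\exp\Big(-\lambda_t\sum_{y\in\zeta^0_t}\varphi\big(y/\sqrt t\big)\Big)\,\Big|\,\zeta^0_t\neq\emptyset\Big]=1-U(1,0).
\]
\end{corollary}

The right side is the Laplace functional of super-Brownian motion at time one, under its canonical measure conditioned on survival. The spatial covariance is $\Sigma$ and the branching mechanism is $u\mapsto u^2$. For the homogeneous lattice, this limit was found in \cite{BCL}.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $t$ or $\omega$.

\subsection{Duality.} The set $\zeta_t^x$ has the same law as the set of sites whose path, started at time $0$, is at $x$ at time $t$ \cite{HL}. Hence $\E|\zeta^x_t|=\sum_yp_t(y,x)=1$ and
\begin{equation}\label{eq:dual}
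\rho^f_t(x)=1-\E\prod_{y\in\zeta^x_t}\big(1-f(y)\big).
\end{equation}
In particular, $\rho_t(x)=\P(\zeta^x_t\neq\emptyset)$ is nonincreasing in $t$. Also $\rho^f_t$ is nondecreasing in $f$, and
\begin{equation}\label{eq:lip}
|\rho^f_t(x)-\rho_t^{f'}(x)|\le\sup|f-f'| .
\end{equation}

Inequalities of the next kind go back to \cite{Arr,BK}. We give a proof for our setting.

\begin{lemma}\label{lem:neg}
For any product initial law and distinct sites $x,y,z$,
\[
\P(x,z\in\xi_t)\le\P(x\in\xi_t)\P(z\in\xi_t),\qquad \P(x,y,z\in\xi_t)\le\P(x,y\in\xi_t)\P(z\in\xi_t).
\]
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $f$ has finite support. Since the walks do not explode, we may then assume that the graph is finite. Let $B^x_s,B^y_s,B^z_s$ be the disjoint sets of sites whose paths started at time $t-s$ end at $x,y,z$, respectively. Let $\mathcal G_s$ be generated by the arrows in $[t-s,t]$, and consider the martingales
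\[
M_s=\P(x,y\in\xi_t\,|\,\mathcal G_s),\qquad N_s=\P(z\in\xi_t\,|\,\mathcal G_s).
\]
Then $M_s$ is the probability that an independent copy of $\xi_{t-s}$ meets both $B^x_s$ and $B^y_s$, and $N_s$ is the probability that it meets $B^z_s$. Both martingales have finite variation.

An arrow changes the membership of at most one site. So $M$ and $N$ jump together only when a site moves between $B^z$ and $B^x\cup B^y$, and then their jumps have opposite signs. It follows that $\E[M_tN_t]\le M_0N_0$. Since the initial law is a product and the three sets are disjoint, $\E[M_tN_t]=\P(x,y,z\in\xi_t)$. The first inequality is proved in the same way, without $B^y$.
\end{proof}

\subsection{The random walk.} For a stationary field $F(x)=F(\omega^x)$, write $\av F=\bE_0F(0)$. We often use the mass transport identity
\[
\bE_0\sum_yF(\omega,0,y)=\bE_0\sum_yF(\omega,y,0),
\]
valid for nonnegative $F$ that is invariant under simultaneous shifts of its three arguments. It implies that $\av{Q_tF}=\av F$, and that $\omega^{X_t}$ is a stationary process under the annealed law $\bP_0P_0$.

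The following results are known.

\begin{theorem}\label{thm:known}
Under {\bf Assumption (A)}, for $\bP_0$-almost every $\omega$, the law of $X_t/\sqrt t$ under $P_0$ converges to the centered Gaussian law with covariance $\Sigma$ \cite{Bis,DG}. In addition:
\begin{enumerate}[(i)]
\item {\rm (\cite[Theorem 1]{DG})} Under {\rm (A1)}, there are $\nu>0$ and random variables $\cT(y)\geq0$, $y\in\Z^2$, with $\bP(\cT(y)\ge s)\le Ce^{-cs^\nu}$, such that for $x,y\in\cC$ and $s\ge\max\{\cT(y),|x-y|\}$,
\begin{equation}\label{eq:DG}
\big|p_s(y,x)-\kappa^{-1}\bar p_s(x-y)\big|\le Cs^{-5/4}e^{-c|x-y|^2/s}.
\end{equation}
\item {\rm (\cite[Theorem 4]{BS})} Under {\rm (A2)}, $t\,p_t(0,0)\to(2\pi\sqrt{\det\Sigma})^{-1}$ almost surely.
\end{enumerate}
\end{theorem}

Part (i) sharpens the local limit theorem of Barlow and Hambly \cite{BH}. Define
\[
G_t(x)=\int_0^tp_s(x,x)\,ds,\qquad K_t(w,x)=\int_0^tp_s(w,x)^2\,ds .
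\]
Thus $K_t(w,x)$ is the expected time that two independent walks from $w$ spend together at $x$ before time $t$, and $\sum_xK_t(w,x)=G_{2t}(w)/2$. The strong Markov property at their first meeting in a set $S$ gives
\begin{equation}\label{eq:max}
\sup_w\sum_{x\in S}K_t(w,x)\le\frac12\sup_{x\in S}G_{2t}(x).
\end{equation}

\begin{lemma}\label{lem:green}
We have $G_t(0)/g(t)\to1$, $\bP_0$-almost surely. Moreover $\sup_{t\ge2}\av{(G_t/g(t))^p}<\infty$, where we take $p=2$ under {\rm (A1)}.
\end{lemma}

\begin{proof}
Under (A1), integrating \eqref{eq:DG} gives
\begin{equation}\label{eq:GA1}
g(t)-C\log(2+\cT(y))\le G_t(y)\le g(t)+\cT(y)+C,
\end{equation}
which implies both statements. Under (A2), the limit follows from Theorem \ref{thm:known}(ii). For the moment bound we use the method of random paths, see \cite{LP}.

Let $F(x)=\int_0^\infty e^{-s/t}p_s(0,x)\,ds$. Then $G_t(0)\le 3F(0)$ and $\sum_xF(x)=t$. The Dirichlet energy satisfies $\sum_b\omega(b)|\nabla F(b)|^2\le F(0)$, where $b$ ranges over edges. Join $0$ to each $y\in[-\lceil\sqrt t\rceil,\lceil\sqrt t\rceil]^2\cap\Z^2$ by a simple lattice path that stays within distance $2$ of the segment $[0,y]$. The fraction $\pi(b)$ of these paths that use $b$ is at most $C/(1+\mathrm{dist}(0,b))$, so $\sum_b\pi(b)^2\le C\log t$. Averaging over $y$ and using the Cauchy--Schwarz inequality,
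\[
F(0)\le1+\sum_b\pi(b)|\nabla F(b)|\le1+\sqrt{RF(0)},\qquad R=\sum_b\frac{\pi(b)^2}{\omega(b)} .
\]
Hence $F(0)\le2+R$. By Minkowski's inequality, $\|R\|_{L^p(\bP)}\le C\log t$.
\end{proof}

\subsection{Two inequalities for the density.} In this subsection $f$ is arbitrary. Let
\[
k^f_t(w)=\sum_y\omega(y,w)\,\P(y,w\in\xi_t)
\]
be the rate of coalescence at $w$. The next lemma is the source of all our upper bounds.

\begin{lemma}\label{lem:upper}
For all $u,s\ge0$ and $x\in\cC$,
\begin{align}
\rho^f_{u+s}(x)&=Q_s\rho^f_u(x)-\int_0^sQ_{s-r}k^f_{u+r}(x)\,dr,\label{eq:balance}\\
\rho^f_{u+s}(x)^2&\le\sum_w\rho^f_u(w)\,p_s(w,x)^2+2\int_0^s\sum_wk^f_{u+r}(w)\,p_{s-r}(w,x)^2\,dr.\label{eq:square}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $u=0$ and that $f$ is the indicator of a finite set $A$. Construct $\xi$ from independent walks $X^a$, $a\in A$, deleting a particle when it jumps onto an occupied site. Put $h_r(w)=p_{s-r}(w,x)$ and
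\[
\Psi(r)=\E\sum_{w\in\xi_r}h_r(w),\qquad\Phi(r)=\E\sum_{w,z\in\xi_r,\,w\ne z}h_r(w)h_r(z).
\]
The processes $h_r(X^a_r)$ and $h_r(X^a_r)h_r(X^b_r)$, $a\neq b$, are bounded martingales. By optional stopping, $\Psi$ and $\Phi$ therefore change only through deletions.

Deleting a particle that has just jumped from $y$ to $w$ lowers the first sum by $h_r(w)$. It lowers the second sum by
\[
2h_r(w)\Big(h_r(w)+\sum_{z\in\xi_{r-}\setminus\{y,w\}}h_r(z)\Big).
\]
Such a deletion occurs at rate $\omega(y,w)1\{y,w\in\xi_{r-}\}$. Thus $\Psi$ and $\Phi$ are absolutely continuous and, by Lemma \ref{lem:neg},
\[
\Psi'=-\sum_wk^f_r(w)h_r(w),\qquad\Phi'\ge-2\sum_wk^f_r(w)h_r(w)^2-2\Psi\sum_wk^f_r(w)h_r(w).
\]
Consequently $(\Psi^2-\Phi)'\le2\sum_wk^f_r(w)h_r(w)^2$. We have $\Psi(s)=\rho^f_s(x)$, $\Phi(s)=0$ and $\Psi(0)^2-\Phi(0)=\sum_{w\in A}p_s(w,x)^2$. Integration in $r$ gives both claims in this case.

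Since $\rho^f$ and $k^f$ increase with $A$, the claims extend to infinite $A$ by monotone convergence. For the general case, apply them to $A=\xi_u$, take expectations, and use Jensen's inequality on the left side of \eqref{eq:square}.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $0\le T'<T$ and $M>0$. Put $S=\{x:G_{2T}(x)\le M\}$ and $Z=\frac12\min\{M,\,G_{2T}-G_{2T'}\}$. If $f$ is constant, then
\begin{equation}\label{eq:summed}
\int_{T'}^T\av{1_S(\rho^f_{u+s})^2}\,ds\le\av{\rho^f_uZ}+M\big(\av{\rho^f_u}-\av{\rho^f_{u+T}}\big).
\end{equation}
If $f$ is summable, the same holds for fixed $\omega$, with $\av\cdot$ replaced by the sum over $\cC$.
\end{corollary}

\begin{proof}
Multiply \eqref{eq:square} by $1_S(x)$ and integrate over $s\in[T',T]$. Then use mass transport in the first case, and sum over $x$ in the second. By \eqref{eq:max}, the coefficient of $\rho^f_u(w)$ is at most $Z(w)$, and the coefficient of $k^f_{u+r}(w)$ is at most $M$. Finally, $\int_0^T\av{k^f_{u+r}}dr=\av{\rho^f_u}-\av{\rho^f_{u+T}}$ by \eqref{eq:balance}, and likewise for sums.
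\end{proof}

We turn to lower bounds. Let $X,Y$ be independent walks with joint law $P_{x,y}$, and let $\tau$ be their first meeting time. Define the path functional
\[
\Lambda_s=\Lambda_s(X)=\sum_yP_{x,y}(\tau\le s\,|\,X).
\]
It is the expected number of walks that meet $X$ by time $s$, if one independent walk starts from every site. Let $\pi_s(y,z;x)=P_{y,z}(\tau\le s,X_s=x)$. This is the probability that the coalescing paths from $y$ and $z$ are both at $x$ at time $s$.

\begin{lemma}\label{lem:lower}
For every bounded $F:\cC\to[0,\infty)$ and every $\beta\ge0$,
\begin{align}
\rho^f_{u+s}(x)&\ge Q_s(F\wedge\rho^f_u)(x)-\frac12\sum_{y\ne z}F(y)F(z)\pi_s(y,z;x)\label{eq:low1}\\
&\ge Q_s(F-\beta F^2)(x)-Q_s(F-\rho^f_u)^+(x)-\frac12\sum_yF(y)^2E_y\big[(\Lambda_s-2\beta)^+;X_s=x\big].\label{eq:low2}
\end{align}
\end{lemma}

\begin{proof}
Thin $\xi_u$ independently, so that $y$ holds a retained particle with probability $F(y)\wedge\rho^f_u(y)$. By Lemma \ref{lem:neg}, distinct sites $y,z$ both do so with probability at most $F(y)F(z)$. Let $N$ be the number of retained particles whose paths are at $x$ at time $u+s$. Taking expectations in $1\{N\ge1\}\ge N-N(N-1)/2$ gives \eqref{eq:low1}.

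For \eqref{eq:low2}, use $2F(y)F(z)\le F(y)^2+F(z)^2$, the symmetry of $\pi_s$ in $y$ and $z$, and $\sum_z\pi_s(y,z;x)=E_y[\Lambda_s;X_s=x]$.
\end{proof}

\section{Density asymptotics}\label{sec:density}

\subsection{Proof outline.}\label{subsec:outline} Here we deduce Theorem \ref{thm:density} from two lemmas, which are proved in the next two subsections. Lemma \ref{lem:meet} states that $\Lambda_t$ is asymptotic to $2t/g(t)$. Lemma \ref{lem:ui} states that $\rho_t(0)/\lambda_t$ is uniformly integrable.

From now on, write $g=g(t)$ and $\lambda=\lambda_t$. For $\theta\in(0,\infty]$, let $\rho^\theta$ be the density started from the constant $f=\min\{1,\theta\lambda\}$. We shall prove that
\begin{equation}\label{eq:theta}
\lim_{t\to\infty}\Big\langle\Big|\frac{\rho^\theta_t}\lambda-\frac\theta{1+\theta}\Big|\Big\rangle=0,
\end{equation}
where $\theta/(1+\theta)=1$ if $\theta=\infty$.

The case $\theta=\infty$ is the first assertion of the theorem. By \eqref{eq:dual} and \eqref{eq:theta}, for finite $\theta$,
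\[
\E\big[(1-\theta\lambda)^{|\zeta^0_t|}\,\big|\,\zeta^0_t\ne\emptyset\big]=1-\frac{\rho^\theta_t(0)}{\rho_t(0)}\longrightarrow\frac1{1+\theta}
\]
in $\bP_0$-probability. Every sequence of times has a subsequence along which this holds almost surely for all rational $\theta$. The continuity theorem for Laplace transforms then gives the second assertion.

\subsubsection{The lower bound} Let $\theta<\infty$ and fix an integer $n>\theta$. Define
\begin{equation}\label{eq:euler}
\theta_0=\theta,\qquad\theta_{i+1}=\theta_i-\theta_i^2/n .
\end{equation}
Apply \eqref{eq:low2} with $s=t/n$, $u=is$, $F\equiv\lambda\theta_i$ and $\beta=s/g$. Then $F-\beta F^2=\lambda\theta_{i+1}$. By mass transport and Lemma \ref{lem:meet},
\[
\av{(\lambda\theta_{i+1}-\rho^\theta_{(i+1)s})^+}-\av{(\lambda\theta_i-\rho^\theta_{is})^+}\le\tfrac12\lambda^2\theta^2\,\bE_0E_0(\Lambda_s-2s/g)^+=o(\lambda).
\]
Hence $\av{(\theta_n-\rho^\theta_t/\lambda)^+}\to0$. As $n\to\infty$, the Euler scheme \eqref{eq:euler} gives $\theta_n\to\theta/(1+\theta)$. Therefore
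\begin{equation}\label{eq:lb}
\lim_{t\to\infty}\Big\langle\Big(\frac\theta{1+\theta}-\frac{\rho^\theta_t}\lambda\Big)^+\Big\rangle=0 .
\end{equation}
By monotonicity in $\theta$, this also holds for $\theta=\infty$.

\subsubsection{The upper bound} For $v>0$, let $a_t(v)=\av{\rho^\theta_{vt}}/\lambda$ and $b(v)=\limsup_{t\to\infty}a_t(v)$. By \eqref{eq:balance}, these functions are nonincreasing and at most $\theta$. By Lemma \ref{lem:ui}, $b$ is finite.

Fix $v,h>0$ and $\eta\in(0,1)$. We use \eqref{eq:summed} with $u=vt$, $T=ht$, $T'=\eta T$ and $M=(1+\eta)g$. By Lemma \ref{lem:green}, $\bP_0(0\notin S)\to0$, and the bounded variable $Z(0)/g$ tends to zero in probability. Since $\rho^\theta_{u+s}\le\rho_u$, Lemma \ref{lem:ui} gives
\[
\av{\rho^\theta_uZ}=o(\lambda g),\qquad\sup_{s\ge0}\av{1_{S^c}\rho^\theta_{u+s}}=o(\lambda).
\]
Apply Jensen's inequality on the left side of \eqref{eq:summed}, and divide by $\lambda^2t=\lambda g$. We obtain
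\[
(1-\eta)h\,a_t(v+h)^2\le(1+\eta)\big(a_t(v)-a_t(v+h)\big)+o(1).
\]
Letting $t\to\infty$ and then $\eta\to0$,
\begin{equation}\label{eq:ode}
h\,b(v+h)^2\le b(v)-b(v+h).
\end{equation}
Thus $b'\le-b^2$ at every point where $b$ is differentiable. If $v_0<v_1$ and $b(v_1)>0$, then $1/b$ is nondecreasing on $[v_0,v_1]$, with derivative at least one almost everywhere. Hence
\begin{equation}\label{eq:ode2}
\frac1{b(v_1)}\ge\frac1{b(v_0)}+v_1-v_0 .
\end{equation}
Taking $v_1=1$ and $v_0\to0$ gives $b(1)\le\theta/(1+\theta)$. Together with \eqref{eq:lb}, this proves \eqref{eq:theta}.

\subsection{Meeting lemma.} This subsection is devoted to the following law of large numbers.

\begin{lemma}\label{lem:meet}
We have $\lim_{t\to\infty}\bE_0E_0\big|\,g(t)\Lambda_t/(2t)-1\big|=0$.
\end{lemma}

\begin{proof}
We bound the mean of $\Lambda_t$ from above, and then bound $\Lambda_t$ from below in probability.

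\medskip\noindent\emph{Step 1: the mean.} Let $V(t)=\bE_0E_0\Lambda_t$. We claim that
\begin{equation}\label{eq:mean}
\limsup_{t\to\infty}g(t)V(t)/(2t)\le1 .
\end{equation}
For $\beta>0$, put
\[
\hat V(\beta)=\beta\int_0^\infty e^{-\beta s}V(s)\,ds=\bE_0\sum_yE_{0,y}e^{-\beta\tau}.
\]
Let $F(x,y)=F(\omega,x,y)\in[0,1]$ be symmetric and shift invariant. Suppose that $F(x,x)=1$, and that $F(x,y)=0$ when $|x-y|$ exceeds some constant. Then
\begin{equation}\label{eq:dirichlet}
\beta\hat V(\beta)\le\bE_0\sum_y\Big(\sum_{|e|=1}\omega(0,e)\big(F(e,y)-F(0,y)\big)^2+\beta F(0,y)^2\Big).
\end{equation}
To see this, let $B_n=[-n,n]^2$, and let $\tau_n$ be the hitting time of $\{(x,x):x\in B_n\}$ by $(X,Y)$. Let $\mathcal E$ be the Dirichlet form of this pair. The Dirichlet principle \cite{LP} for the pair killed at rate $\beta$ gives
\[
\beta\sum_{x,y}E_{x,y}e^{-\beta\tau_n}\le\mathcal E(F_n)+\beta\sum_{x,y}F_n(x,y)^2,\qquad F_n(x,y)=F(x,y)1_{B_n}(x).
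\]
Take expectations under $\bP$, divide by $\kappa|B_n\cap\Z^2|$, and let $n\to\infty$. By stationarity and monotone convergence, the lower limit of the left side is at least $\beta\hat V(\beta)$. The cutoff contributes only $O(n)$ to the expected energy, so the right side converges to that of \eqref{eq:dirichlet}.

We now choose $F$ with the help of an approximate corrector. Fix $\eps\in(0,1/2)$. The infimum in \eqref{eq:Sigma} is given by an orthogonal projection, which is linear in $z$. Hence there is a bounded $\R^2$-valued function $\chi$ such that $D_e=e+\chi(\omega^e)-\chi(\omega)$ satisfies
\begin{equation}\label{eq:corr}
\bE_0\sum_{|e|=1}\omega(0,e)(z\cdot D_e)^2\le(1+\eps)\,z\cdot\Sigma z,\qquad z\in\R^2 .
\end{equation}
Let $|z|_*^2=z\cdot\Sigma^{-1}z$ and $L=\beta^{-1/2}$, and put
\[
F(x,y)=\psi\big(y+\chi(\omega^y)-x-\chi(\omega^x)\big),\qquad\psi(z)=\Big(1-\frac{\log^+|z|_*}{\log L}\Big)^+ .
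\]
As $L\to\infty$, we have $\beta\sum_yF(0,y)^2=O(\log^{-2}L)$. Let $R$ be a large constant depending on $\chi$. For $R\le|y|_*\le L-R$, Taylor's formula gives
\[
F(e,y)-F(0,y)=\frac1{\log L}\Big(\frac{\Sigma^{-1}y\cdot D_e}{|y|_*^2}+O(|y|^{-2})\Big).
\]
The remaining $y$ contribute $O(\log^{-2}L)$ to $\sum_y(F(e,y)-F(0,y))^2$. So the right side of \eqref{eq:dirichlet} equals
\[
\frac1{\log^2L}\bigg(\bE_0\sum_{|e|=1}\omega(0,e)\sum_{y\in\cC,\,R\le|y|_*\le L}\frac{(\Sigma^{-1}y\cdot D_e)^2}{|y|_*^4}+O(1)\bigg).
\]
Apply the ergodic theorem on dyadic annuli to the weights $y_iy_j/|y|_*^4$. It shows that the sum over $\cC$ is almost surely $\kappa$ times the sum over $\Z^2$, up to $o(\log L)$. Both sums are at most $C\log L$, so dominated convergence applies. Using \eqref{eq:corr} and $\sum_{y\in\Z^2,\,R\le|y|_*\le L}|y|_*^{-2}\sim2\pi\sqrt{\det\Sigma}\,\log L$, we find
\begin{equation}\label{eq:laplace}
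\beta\hat V(\beta)\le\big(1+\eps+o(1)\big)\frac2{g(1/\beta)}\qquad\text{as }\beta\to0 .
\end{equation}

It remains to remove the Laplace transform. The Markov property of $Y$ and $\sum_yp_t(y,z)=1$ give $\Lambda_{t+s}(X)\le\Lambda_t(X)+\Lambda_s(X_{t+\cdot})$. Hence $V$ is subadditive, and it is also nondecreasing. It follows that
\[
V(s)\ge\frac s{t+s}V(t)\ge\Big(\frac st-\frac{s^2}{t^2}\Big)V(t).
\]
With $\beta=1/(\eps t)$, this yields $\beta\hat V(\beta)\ge(1-2\eps)V(t)/t$. Since $g(\eps t)\sim g(t)$ and $\eps$ is arbitrary, \eqref{eq:mean} follows from \eqref{eq:laplace}.

\medskip\noindent\emph{Step 2: the Green function along a path.} Let $\Gamma=\int_0^tp_s(X_0,X_s)\,ds$. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma/g\to1/2\quad\text{in probability under }\bP_0P_0 .
\end{equation}
We have $E_0\Gamma=G_{2t}(0)/2$, so $\bE_0E_0\Gamma\sim g/2$ by Lemma \ref{lem:green}. Let $S=\{x:G_{2t}(x)\le2g\}$ and
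\[
\Gamma'=1_S(0)\int_0^tp_s(0,X_s)1_S(X_s)\,ds .
\]
By mass transport and Lemma \ref{lem:green}, $\bE_0E_0(\Gamma-\Gamma')\le\av{G_{2t}1_{S^c}}=o(g)$.

For $s<r$, we have $E_0[p_r(0,X_r)\,|\,X_s=x]=p_{2r-s}(0,x)$. Since the heat kernel is positive semidefinite, this is at most $(p_{2r-s}(0,0)+p_{2r-s}(x,x))/2$. The weight $1_S(0)1_S(x)p_s(0,x)^2$ is symmetric in $0$ and $x$, so mass transport gives
\begin{align*}
\bE_0E_0(\Gamma')^2&\le2\int_0^t\!\!\int_s^t\bE_0\big[1_S(0)\,p_{2s}(0,0)\,p_{2r-s}(0,0)\big]\,dr\,ds\\
&\le\bE_0\Big[1_S(0)\int_0^tp_{2s}(0,0)\big(G_{2t}(0)-G_s(0)\big)\,ds\Big].
\end{align*}
Fix $m\in\mathbb N$, and put $s_0=0$ and $s_i=t^{i/m}$ for $1\le i\le m$. The last integral is at most
\[
\frac12\sum_{i=0}^{m-1}\big(G_{2s_{i+1}}(0)-G_{2s_i}(0)\big)\big(G_{2t}(0)-G_{s_i}(0)\big).
\]
Divided by $g^2$, this is at most $2$ on $\{0\in S\}$, and it converges almost surely to $(m+1)/(4m)$. Letting $m\to\infty$, we get $\limsup_t\bE_0E_0(\Gamma'/g)^2\le1/4$. Since $\bE_0E_0\Gamma'/g\to1/2$, the claim \eqref{eq:Gamma} follows.

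\medskip\noindent\emph{Step 3: the lower bound.} We adapt the classical first-entrance estimate for the range of a random walk. Fix $\eta>0$ and put $M=(1+\eta)g/2$. Given $X$, let $I$ be the set of $s\in[0,t]$ such that
\[
\int_s^tp_{r-s}(X_s,X_r)\,dr\le M .
\]
This integral is right continuous in $s$. So if the set $\{s\in I:Y_s=X_s\}$ is nonempty, it has a smallest element. Applying the strong Markov property of $Y$ at that time, we obtain
\[
|I|=\sum_yE_{0,y}\Big[\int_I1\{Y_s=X_s\}\,ds\,\Big|\,X\Big]\le M\Lambda_t .
\]
By stationarity and \eqref{eq:Gamma}, $\bE_0E_0(t-|I|)\le t\,\bP_0P_0(\Gamma>M)=o(t)$. Since $\eta$ is arbitrary, $\bE_0E_0(1-g\Lambda_t/(2t))^+\to0$. Together with \eqref{eq:mean}, this proves the lemma.
\end{proof}

\subsection{Uniform integrability.} The next estimate prevents the particles from accumulating in rare traps.

\begin{lemma}\label{lem:ui}
For all $t\ge4$ and all events $B$ of the environment,
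\[
\bE_0[\rho_t(0);B]\le C\lambda_t\,\bP_0(B)^c .
\]
\end{lemma}

\begin{proof}
Let $t\ge2$, and use \eqref{eq:summed} with $f\equiv1$, $u=T=t$ and $T'=0$. Since $\rho_s(x)$ is nonincreasing in $s$, we get
\[
t\,\av{\rho_{2t}^2\,1\{G_{2t}\le M\}}\le\tfrac32M\av{\rho_t}\qquad\text{for every }M>0 .
\]
Let $W=\max\{1,G_{2t}/g(t)\}$ and $a(t)=\av{\rho_t}/\lambda_t$, and fix $q\in(1,p)$. Since $W^{-q}=q\int_1^\infty r^{-q-1}1\{W\le r\}\,dr$, the last bound gives
\[
\av{\rho_{2t}^2W^{-q}}\le C\lambda_t^2\,a(t).
\]
By Lemma \ref{lem:green} and H\"older's inequality, $\bE_0[W(0)^q;B]\le C\,\bP_0(B)^{1-q/p}$. The Cauchy--Schwarz inequality and $\lambda_t\le2\lambda_{2t}$ now yield
\begin{equation}\label{eq:ui}
\bE_0[\rho_{2t}(0);B]\le C\lambda_{2t}\sqrt{a(t)}\;\bP_0(B)^{(1-q/p)/2}.
\end{equation}
In particular, $a(2t)\le C\sqrt{a(t)}$. Since $a$ is bounded on $[2,4]$, it is bounded on $[2,\infty)$. The lemma follows from \eqref{eq:ui}.
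\end{proof}

\section{Hydrodynamic limit}\label{sec:hl}

\subsection{Proof outline.} Throughout this section, $f(x)=\lambda\varphi(x/\sqrt t)$. For a function $\psi$ on $\R^2$, write $\psi^{(t)}(x)=\psi(x/\sqrt t)$. For a random function $F$ on $\cC$, put
\[
\|F\|=\frac1t\,\bE\sum_{x\in\cC}|F(x)| .
\]
In Lemma \ref{lem:profile} we prove that $\rho^f_{vt}/\lambda$ approaches $U(v,\cdot)^{(t)}$ in this norm. We first explain how this implies Theorem \ref{thm:hl} and Corollary \ref{cor:sbm}.

It is enough to treat $H\ge0$. Given $\omega$, the variable $g^{-1}\sum_{x\in\xi_{vt}}H^{(t)}(x)$ has mean
\[
\frac1t\sum_xH^{(t)}(x)\frac{\rho^f_{vt}(x)}\lambda .
\]
By Lemma \ref{lem:profile} and the ergodic theorem, this converges in $L^1(\bP)$ to $\kappa\int HU(v,\cdot)$. By Lemma \ref{lem:neg} and $\rho^f_{vt}\le\lambda\|\varphi\|_\infty$, the variance given $\omega$ is $O(1/g)$. This proves the first assertion of Theorem \ref{thm:hl}.

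For the second assertion, take $x\in\Z^2$ with $|x|\le\delta\sqrt t$. By stationarity, \eqref{eq:lip} and continuity of $\varphi$ and $U$,
\[
\bE_0\Big|\frac{\rho^f_{vt}(0)}\lambda-U(v,0)\Big|\le\bE\Big[\Big|\frac{\rho^f_{vt}(x)}\lambda-U\Big(v,\frac x{\sqrt t}\Big)\Big|\;\Big|\;x\in\cC\Big]+\eps(\delta),
\]
where $\eps(\delta)\to0$ as $\delta\to0$. Average over $x$, use Lemma \ref{lem:profile}, and let $\delta\to0$.

Finally, $0\le\prod_ie^{-a_i}-\prod_i(1-a_i)\le\sum_ia_i^2$ for $a_i\in[0,1]$. Since $\E|\zeta^0_t|=1$, \eqref{eq:dual} gives
\[
1-\E\exp\Big(-\sum_{y\in\zeta^0_t}f(y)\Big)=\rho^f_t(0)+O(\lambda^2).
\]
Dividing by $\rho_t(0)$ and using Theorems \ref{thm:density} and \ref{thm:hl}, we obtain Corollary \ref{cor:sbm}.

\subsection{Convergence of the profile.} It remains to prove the following lemma.

\begin{lemma}\label{lem:profile}
For every $v>0$, $\lim_{t\to\infty}\|\rho^f_{vt}/\lambda-U(v,\cdot)^{(t)}\|=0$.
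\end{lemma}

\begin{proof}
Let $\psi\ge0$ be continuous with Gaussian decay, and let $h>0$. Then $\|\psi^{(t)}\|\to\kappa\int\psi$, and
\begin{equation}\label{eq:hom}
\|Q_{ht}\psi^{(t)}-(\bar Q_h\psi)^{(t)}\|\to0 .
\end{equation}
Indeed, stationarity and Theorem \ref{thm:known} give the convergence in mean at $x=\lfloor z\sqrt t\rfloor$, for each $z\in\R^2$. By dominated convergence, the positive part of $(\bar Q_h\psi)^{(t)}-Q_{ht}\psi^{(t)}$ tends to zero in norm. Both functions have norm tending to $\kappa\int\psi$, so \eqref{eq:hom} follows.

Let $h=v/n$, where $n>v\|\varphi\|_\infty$. Define $\varphi_0=\varphi$ and $\varphi_{i+1}=\bar Q_h(\varphi_i-h\varphi_i^2)$. Then $0\le\varphi_i\le\bar Q_{ih}\varphi$, and
\[
\varphi_i=\bar Q_{ih}\varphi-h\sum_{j<i}\bar Q_{(i-j)h}\varphi_j^2 .
\]
Comparing with the mild form of \eqref{eq:pde} and using Gronwall's inequality, we see that $\varphi_n\to U(v,\cdot)$ in $L^1(\R^2)$ as $n\to\infty$.

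Apply \eqref{eq:low2} with $s=ht$, $u=is$, $F=\lambda\varphi_i^{(t)}$ and $\beta=s/g$. By Lemma \ref{lem:meet}, the last term there has norm $o(\lambda)$. Since $Q_s$ contracts the norm, \eqref{eq:hom} gives
\[
\|(\varphi_{i+1}^{(t)}-\rho^f_{(i+1)s}/\lambda)^+\|\le\|(\varphi_i^{(t)}-\rho^f_{is}/\lambda)^+\|+o(1).
\]
Letting $t\to\infty$ and then $n\to\infty$, we get, for every $v>0$,
\begin{equation}\label{eq:plb}
\|(U(v,\cdot)^{(t)}-\rho^f_{vt}/\lambda)^+\|\to0 .
\end{equation}

We now compare total masses. Use the summed form of Corollary \ref{cor:upper} with $u=0$, $T=vt$, $T'=\eta T$ and $M=(1+\eta)g$. Take expectations and divide by $t\lambda g$. Since $\av Z=o(g)$,
\[
\int_{\eta v}^v\|1_S(\rho^f_{rt}/\lambda)^2\|\,dr\le(1+\eta)\big(\|\varphi^{(t)}\|-\|\rho^f_{vt}/\lambda\|\big)+o(1).
\]
For $a\geq0$ and $0\le b\le\|\varphi\|_\infty$, we have $1_Sa^2\ge b^2-2\|\varphi\|_\infty(b-a)^+-1_{S^c}b^2$. Also $\bP_0(0\notin S)\to0$. So by \eqref{eq:plb} and Fatou's lemma, the lower limit of the left side is at least $\kappa\int_{\eta v}^v\int U(r,z)^2\,dz\,dr$. Letting $\eta\to0$,
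\[
\limsup_{t\to\infty}\|\rho^f_{vt}/\lambda\|\le\kappa\Big(\int\varphi-\int_0^v\!\!\int U(r,z)^2\,dz\,dr\Big)=\kappa\int U(v,z)\,dz .
\]
Together with \eqref{eq:plb}, this proves the lemma.
\end{proof}

\section{Almost sure convergence}\label{sec:as}

\subsection{Proof outline.} In this section we assume (A1) and prove Theorem \ref{thm:as}. By stationarity, it suffices to treat $x=0$ under $\bP_0$. The theorem then follows from Lemmas \ref{lem:aslow} and \ref{lem:asup}. For the lower bound, we replace Lemma \ref{lem:meet} by an estimate that is uniform over a large box. For the upper bound, we replace the average $\av\cdot$ by an average against the heat kernel from the origin.

Put
\[
\ell=\log t,\qquad T_1=t/\ell^{6},\qquad T_2=t/\ell^{12}.
\]
By the Borel--Cantelli lemma, almost surely, for all large $t$,
\begin{equation}\label{eq:good}
\cT(y)\le\ell^{C}\qquad\text{for all }|y|\le t^2 .
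\end{equation}
We work on this event. Since the jump rates are bounded, the Carne--Varopoulos bound \cite{LP}, averaged over a Poisson number of steps, gives
\begin{equation}\label{eq:CV}
p_s(x,y)\le C\exp\Big(-\frac{c|x-y|^2}{s+|x-y|}\Big)\qquad\text{for all }s>0\text{ and }x,y\in\cC .
\end{equation}

\subsection{The lower bound.}

\begin{lemma}\label{lem:aslow}
We have $\liminf_{t\to\infty}\rho_t(0)/\lambda_t\ge1$, $\bP_0$-almost surely.
\end{lemma}

\begin{proof}
As in \cite{HLYZ}, let $\alpha_u(w)=\sum_y\omega(w,y)P_{w,y}(\tau>u)$. This is at most $4$ and is nonincreasing in $u$. The pair $(X,Y)$ killed at time $\tau$ has a symmetric kernel, so
\[
\sum_{y\ne z}P_{y,z}(\tau\in du,X_\tau=w)=2\alpha_u(w)\,du .
\]
Decomposing according to the first meeting, we obtain
\begin{equation}\label{eq:ms}
m_s(x):=\sum_{y\ne z}\pi_s(y,z;x)=2\int_0^sQ_{s-u}\alpha_u(x)\,du ,
\end{equation}
and, for every site $x'$,
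\begin{equation}\label{eq:one}
1=\sum_{y,z}P_{y,z}(X_{T_2}=Y_{T_2}=x')\ge2\sum_w\alpha_{T_2}(w)K_{T_2}(w,x').
\end{equation}

Let $|x|\le t^2/2$ and $r\in[T_1,t]$. The estimates below are uniform in $x$ and $r$. Call $w$ near if $|w-x|\le\sqrt r\log\ell$. If $w$ is near and $|x'-w|\le\ell\sqrt{T_2}$, then $|x'-w|\le\sqrt r/\ell^2$, and \eqref{eq:DG} gives $p_r(x,x')\ge(1-o(1))p_r(x,w)$. By \eqref{eq:GA1}, \eqref{eq:good} and \eqref{eq:CV}, for near $w$,
\[
\sum_{|x'-w|\le\ell\sqrt{T_2}}K_{T_2}(w,x')\ge\tfrac12G_{2T_2}(w)-o(1)\ge(1-o(1))\,g/2 .
\]
Multiplying \eqref{eq:one} by $p_r(x,x')$ and summing over $x'$ therefore gives
\[
\sum_{w\text{ near}}p_r(x,w)\alpha_{T_2}(w)\le(1+o(1))/g .
\]
By \eqref{eq:DG} and \eqref{eq:CV}, the other sites $w$ have total $p_r(x,\cdot)$-mass at most $Ce^{-c(\log\ell)^2}=o(1/g)$. Hence $Q_r\alpha_{T_2}(x)\le(1+o(1))/g$.

Fix $\theta<\infty$ and $n>\theta$, and let $s=t/n$. In \eqref{eq:ms}, use $\alpha_u\le4$ when $u\le T_2$ or $s-u\le T_1$, and use $\alpha_u\le\alpha_{T_2}$ otherwise. Then
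\[
m_s(x)\le8(T_1+T_2)+(2+o(1))s/g=(2+o(1))s/g .
\]
Let $\theta_i$ be as in \eqref{eq:euler}. By \eqref{eq:CV}, a walk moves farther than $t$ in time $s$ with probability $o(1)$, uniformly in its starting point. Applying \eqref{eq:low1} with $F\equiv\lambda\theta_i$, we see by induction on $i\le n$ that
\[
\rho_{is}(x)\ge(\theta_i-o(1))\lambda\qquad\text{for all }x\in\cC\text{ with }|x|\le(n-i)t .
\]
Take $i=n$, and let $n\to\infty$ and then $\theta\to\infty$.
\end{proof}

\subsection{The upper bound.}

\begin{lemma}\label{lem:asup}
We have $\limsup_{t\to\infty}\rho_t(0)/\lambda_t\le1$, $\bP_0$-almost surely.
\end{lemma}

\begin{proof}
Since $\rho_t(0)$ is monotone in $t$, it suffices to prove the bound along each sequence $t=(1+\eps)^i$, $i\in\mathbb N$, with $\eps>0$ rational. Fix $\delta,\eta\in(0,1/4)$; constants may depend on them. Put
\[
\mu_u(x)=p_{t-u}(0,x),\qquad J(u)=\sum_x\mu_u(x)\rho_u(x),\qquad S=\{x:G_{2t}(x)\le(1+\eta)g\}.
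\]
Write $k_r$ for the coalescence rate when $f\equiv1$. By \eqref{eq:balance},
\begin{equation}\label{eq:J}
J(u)-J(u')=\int_u^{u'}\sum_w\mu_r(w)k_r(w)\,dr\qquad\text{for }u\le u'\le t .
\end{equation}
So $J$ is nonincreasing, and $J(t)=\rho_t(0)$.

\medskip\noindent\emph{Step 1: a weighted form of \eqref{eq:max}.} Let $\delta t\le u<u+T\le(1-\delta)t$ with $T\ge T_1$, and let $|w|\le\ell^2\sqrt t$. Put $\gamma(w)=t^{-1}e^{-c_0|w|^2/t}$, where $c_0>0$ is small. By \eqref{eq:DG} and the smoothness of $\bar p$, we have $\mu_u(w)\le C\gamma(w)$ and
\[
\mu_{u+s}(x)\le\mu_u(w)+C\ell^{-2}\gamma(w)\qquad\text{if }s\le T_1\text{ and }|x-w|\le\ell\sqrt{T_1}=\sqrt t/\ell^2 .
\]
The sites $x$ farther from $w$ are controlled by \eqref{eq:CV}. Thus \eqref{eq:max} gives
\begin{equation}\label{eq:short}
\int_0^{T_1}\sum_{x\in S}p_s(w,x)^2\mu_{u+s}(x)\,ds\le\frac{(1+\eta)g}2\mu_u(w)+\frac C\ell\gamma(w)+Ce^{-c\ell^2}.
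\end{equation}
For $s\in[T_1,t]$, \eqref{eq:DG} and \eqref{eq:CV} give $\sup_xp_s(w,x)\le C/s$. Since $\sum_xp_s(w,x)\mu_{u+s}(x)=\mu_u(w)$,
\begin{equation}\label{eq:long}
\int_{T_1}^T\sum_xp_s(w,x)^2\mu_{u+s}(x)\,ds\le C(\log\ell)\,\mu_u(w).
\end{equation}
For $|w|>\ell^2\sqrt t$, the left sides of \eqref{eq:short} and \eqref{eq:long} are at most $t\mu_u(w)$. By \eqref{eq:CV}, the sum of $t\mu_u(w)$ over these $w$ is at most $Ce^{-c\ell^2}$.

\medskip\noindent\emph{Step 2: a difference inequality.} Multiply \eqref{eq:square} by $1_S(x)\mu_{u+s}(x)$, sum over $x$, and integrate over $s\in[T_1,T]$. Use Step 1, \eqref{eq:J}, and the bounds $\rho\le1$ and $k\le4$. For large $t$ we obtain
\begin{equation}\label{eq:weighted}
\int_{T_1}^T\sum_{x\in S}\mu_{u+s}(x)\rho_{u+s}(x)^2\,ds\le(1+2\eta)g\big(J(u)-J(u+T)\big)+C(\log\ell)J(u)+CE_1+Ce^{-c\ell^2}.
\end{equation}
Moreover, $\sum_{x\notin S}\mu_{u+s}(x)\rho_{u+s}(x)\le CE_2+Ce^{-c\ell^2}$ for $s\le T$. Here
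\[
E_1=\frac1\ell\sum_w\gamma(w)\int_{\delta t}^tk_r(w)\,dr,\qquad E_2=\sum_{x\in\cC\setminus S}\gamma(x)\rho_{\delta t}(x)
\]
do not depend on $u$ or $T$.

By stationarity, \eqref{eq:balance} and Lemma \ref{lem:ui}, $\bE E_1\le C\lambda/\ell$. By \eqref{eq:GA1}, $\bP_0(0\notin S)\le Ce^{-c\ell^\nu}$, so Lemma \ref{lem:ui} gives $\bE E_2\le C\lambda e^{-c\ell^\nu}$. Along our sequence, $\ell$ is proportional to $i$. Markov's inequality and the Borel--Cantelli lemma thus give $E_1\le\lambda\sqrt\ell$ and $E_2\le\lambda/\ell$ for all large $t$, almost surely.

Put $j_t(v)=J(vt)/\lambda$. Apply Jensen's inequality to the probability measure $\mu_{u+s}$ in \eqref{eq:weighted}, and divide by $\lambda g$. Almost surely,
\begin{equation}\label{eq:diff}
(h-\ell^{-6})\Big(\big(j_t(v+h)-o(1)\big)^+\Big)^2\le(1+2\eta)\big(j_t(v)-j_t(v+h)\big)+o(1)\big(j_t(v)+1\big),
\end{equation}
uniformly over $\delta\le v<v+h\le1-\delta$ with $h\ge\ell^{-6}$.

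\medskip\noindent\emph{Step 3: conclusion.} We first show that $j_t(2\delta)$ is bounded. Let $n=\lfloor\log_2\ell\rfloor$, and put $z_m=1+j_t(\delta+\delta2^{-m})$ for $0\le m\le n$. For large $t$, \eqref{eq:diff} gives $z_m^2\le C2^mz_{m+1}$ for all $m<n$. Also $z_n\le1+1/\lambda\le t$. Iterating,
\[
z_0\le t^{2^{-n}}\prod_{m\ge0}(C2^m)^{2^{-m-1}}\le C\,t^{2/\ell}=Ce^2 .
\]
Therefore $b(v)=\limsup_tj_t(v)$ is finite and nonincreasing on $[2\delta,1-\delta]$. Letting $t\to\infty$ and then $\eta\to0$ in \eqref{eq:diff} shows that $b$ satisfies \eqref{eq:ode} on this interval. By \eqref{eq:ode2}, $b(1-\delta)\le(1-3\delta)^{-1}$. Since $\rho_t(0)\le J((1-\delta)t)$, the lemma follows by letting $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arr} R. Arratia. Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$. \emph{Ann. Probab.} 9 (1981).

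\bibitem{BH} M. T. Barlow and B. M. Hambly. Parabolic Harnack inequality and local limit theorem for percolation clusters. \emph{Electron. J. Probab.} 14 (2009).

\bibitem{BPS} M. T. Barlow, Y. Peres and P. Sousi. Collisions of random walks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012).

\bibitem{BS} P. Bella and M. Sch\"affner. Non-uniformly parabolic equations and applications to the random conductance model. \emph{Probab. Theory Related Fields} 182 (2022). arXiv:2009.11535.

\bibitem{BFGJK} I. Benjamini, E. Foxall, O. Gurel-Gurevich, M. Junge and H. Kesten. Site recurrence for coalescing random walk. \emph{Electron. Commun. Probab.} 21 (2016).

\bibitem{BK} J. van den Berg and H. Kesten. Asymptotic density in a coalescing random walk model. \emph{Ann. Probab.} 28 (2000).

\bibitem{BLZ} D. Bertacchi, N. Lanchier and F. Zucca. Contact and voter processes on the infinite percolation cluster as models of host-symbiont interactions. \emph{Ann. Appl. Probab.} 21 (2011).

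\bibitem{Bis} M. Biskup. Recent progress on the random conductance model. \emph{Probab. Surv.} 8 (2011).

\bibitem{BCL} M. Bramson, J. T. Cox and J.-F. Le Gall. Super-Brownian limits of voter model clusters. \emph{Ann. Probab.} 29 (2001).

\bibitem{BG} M. Bramson and D. Griffeath. Asymptotics for interacting particle systems on $\Z^d$. \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980).

\bibitem{CDP} J. T. Cox, R. Durrett and E. A. Perkins. Rescaled voter models converge to super-Brownian motion. \emph{Ann. Probab.} 28 (2000).

\bibitem{DG} P. Dario and C. Gu. Quantitative homogenization of the parabolic and elliptic Green's functions on percolation clusters. \emph{Ann. Probab.} 49 (2021). arXiv:1909.10439.

\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick. An invariance principle for reversible Markov processes. Applications to random motions in random environments. \emph{J. Stat. Phys.} 55 (1989).

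\bibitem{FHJ} E. Foxall, T. Hutchcroft and M. Junge. Coalescing random walk on unimodular graphs. \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{HR} A. Hammond and F. Rezakhanlou. The kinetic limit of a system of coagulating planar Brownian particles. arXiv:math/0507522.

\bibitem{HLYZ} J. Hermon, S. Li, D. Yao and L. Zhang. Mean field behavior during the Big Bang regime for coalescing random walks. \emph{Ann. Probab.} 50 (2022).

\bibitem{HL} R. A. Holley and T. M. Liggett. Ergodic theorems for weakly interacting infinite systems and the voter model. \emph{Ann. Probab.} 3 (1975).

\bibitem{HP} T. Hutchcroft and Y. Peres. Collisions of random walks in reversible random graphs. \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Saw} S. Sawyer. A limit theorem for patch sizes in a selectively-neutral migration model. \emph{J. Appl. Probab.} 16 (1979).

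\end{thebibliography}

\end{document}
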